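\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\bs}{\backslash}

\title{Quasiconvexity in free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated subgroup of a finitely generated virtually free-by-cyclic group is strongly quasiconvex if and only if it has finite height. This answers a question of Nguyen, Tran and Yang, and it answers Swarup's question for hyperbolic virtually free-by-cyclic groups. We show more precisely that a subgroup $H$ fails to be strongly quasiconvex only when an element with no positive power in $H$ conjugates an infinite finitely generated subgroup of $H$ into itself. As an application, we obtain a subgroup tameness theorem for hyperbolic mapping tori of fully irreducible monomorphisms of free groups.
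\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H$ of a group $G$ has \emph{finite height} if there is an $n$ such that $\bigcap_{i=0}^n g_iHg_i^{-1}$ is finite whenever the cosets $g_0H,\dots,g_nH$ are distinct. If $G$ is finitely generated, $H$ is \emph{strongly quasiconvex} if quasi-geodesics with endpoints in $H$ stay within a distance of $H$ that depends only on their constants. In a hyperbolic group this is ordinary quasiconvexity. Strongly quasiconvex subgroups are finitely generated and have finite height \cite{GMRS,Tr}. Swarup asked about the converse in hyperbolic groups \cite[Question 1.8]{Bes}, and Tran asked about it in general.

Nguyen, Tran and Yang \cite{NTY} proved the converse for fundamental groups of compact orientable $3$--manifolds with no Sol summand. This covers the groups $F_n\rtimes_\phi\Z$ for which $\phi$ comes from a surface homeomorphism. Their proof rests on the tameness theorem for hyperbolic $3$--manifolds, and they left the other automorphisms open.

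\begin{ques}[{\cite[Question 1.6]{NTY}}]\label{q}
For an arbitrary automorphism $\phi$ of $F_n$, is every finitely generated subgroup of finite height in $F_n\rtimes_\phi\Z$ strongly quasiconvex?
\end{ques}

We answer this for a larger class of groups and under a hypothesis that is formally weaker than finite height.

\begin{defn}
A subgroup $H\le G$ is \emph{fibre-free} if the following holds. Whenever $N\le H$ is infinite and finitely generated and $g\in G$ satisfies $gNg^{-1}\le N$, some positive power of $g$ lies in $H$.
\end{defn}

\begin{thm}\label{main}
Let $G$ be a finitely generated group which is virtually free-by-cyclic, the free kernel having any rank. For a finitely generated subgroup $H\le G$, the following are equivalent:
\begin{enumerate}
\item $H$ is strongly quasiconvex;
\item $H$ has finite height;
\item $H$ is fibre-free.
\end{enumerate}
\end{thm}

Groups of $3$--manifolds of rational cohomological dimension two are virtually free-by-cyclic \cite{KL1}, so Theorem~\ref{main} contains the theorem of \cite{NTY} for them. Kielak and Linton \cite{KL2} proved that a hyperbolic virtually compact special group is virtually free-by-cyclic if its rational cohomological dimension is at most two and its second $L^2$--Betti number vanishes.

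\begin{cor}\label{swarup}
Swarup's question has a positive answer in every hyperbolic virtually free-by-cyclic group. In particular, it has a positive answer in every hyperbolic virtually compact special group with $\mathrm{cd}_\Q\le2$ and $b_2^{(2)}=0$.
\end{cor}

According to the preprint \cite{OAI}, all hyperbolic one-relator groups belong to this class. We do not use that result.

Condition (3) leads to an analogue of the subgroup tameness theorem. A finitely generated subgroup $N\le G$ is a \emph{virtual semi-fibre} if some finite index subgroup of $G$ is an ascending HNN extension with base $N$. This includes virtual fibres.

\begin{thm}\label{tame}
Let $\psi$ be a fully irreducible monomorphism of a free group of finite rank at least two, and assume that its mapping torus $G$ is hyperbolic. A finitely generated subgroup of infinite index in $G$ is quasiconvex if and only if it contains no virtual semi-fibre.
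\end{thm}

It has been conjectured that a non-quasiconvex finitely generated subgroup of such a group \emph{is} a virtual semi-fibre; see \cite[Conjecture 1.3]{Lin} and \cite[Problem 1.5]{AW}. Example~\ref{ex} shows that this is false, even up to commensurability. Thus Theorem~\ref{tame} is the form in which the conjecture holds.

Several special cases were known. Mitra answered Swarup's question when $G$ splits suitably over $H$ \cite{Mi04}. Quasiconvexity of subgroups of the fibre of a hyperbolic free-by-cyclic group was studied by Mitra \cite{Mi99} and Ghosh \cite{Gh17}. Linton \cite{Lin} proved that finitely generated mapping tori of free groups are locally relatively quasiconvex with respect to mapping tori of finite rank free groups. This reduces Theorem~\ref{main} to finite rank, where his theorem gives no information.

For polynomially growing monodromy, Kudlinska and Petyt \cite{KP} describe the stable and the strongly quasiconvex subgroups by their intersections with product subgroups. For linear growth, Nguyen \cite{Ng} computes the distortion of every finitely generated subgroup. We include a direct proof of the polynomial case in the form that we need, but the new content of Theorem~\ref{main} is the exponential case. There product subgroups cannot detect distortion: a hyperbolic free-by-cyclic group has none, and its fibre is distorted.

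We do not settle Swarup's question for arbitrary hyperbolic groups. Nor do we treat all mapping tori of reducible non-surjective monomorphisms.

Here is an outline of the exponential case. Let $\Gamma$ be the core graph of the intersection of $H$ with the fibre; it is usually infinite. By folding a $2$--complex, in the spirit of Feighn and Handel \cite{FH99}, we approximate $\Gamma$ by finite graphs which the monodromy preserves up to a bounded number of arcs. An unbranched arc containing a long legal path survives forever, so only boundedly many such arcs can be created. It follows that the remaining legal edges form finite, almost invariant subsets of $H\bs G$. These sets have bounded size when $H$ is fibre-free. The weak attraction theorem of Handel and Mosher \cite{HM} then shows that, outside a compact set, $\Gamma$ consists of exponentially flaring arcs, finite trees and polynomially growing pieces. This implies that $H$ is undistorted.

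\subsection*{Overview}
Section~\ref{s:pre} collects background. Section~\ref{s:poly} treats polynomially growing monodromy. In Section~\ref{s:cuts} we bound the size of almost invariant sets of cosets. Section~\ref{s:exp} treats exponentially growing monodromy, and Section~\ref{s:end} completes the proofs of Theorems~\ref{main} and~\ref{tame}.

\section{Preliminaries}\label{s:pre}

\subsection{Fibre-free subgroups and strongly quasiconvex subgroups}

A subgroup of finite height is fibre-free. Indeed, if $gNg^{-1}\le N\le H$ and no positive power of $g$ lies in $H$, then the cosets $g^{-k}H$, $k\ge0$, are distinct, and every $g^{-k}Hg^k$ contains $N$.

If $H$ is fibre-free in $G$, then so are its conjugates, and $H\cap G_1$ is fibre-free in $G_1$ for every $G_1\le G$. If $G_1$ has finite index, then $H$ is strongly quasiconvex in $G$ exactly when $H\cap G_1$ is strongly quasiconvex in $G_1$. We may therefore pass to finite index subgroups when proving $(3)\Rightarrow(1)$.

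\begin{thm}[{\cite[Theorems 1.2 and 1.9]{Tr}}]\label{tran}
\leavevmode
\begin{enumerate}
\item A strongly quasiconvex subgroup is finitely generated, undistorted and of finite height.
\item An undistorted finitely generated subgroup $H$ of a finitely generated relatively hyperbolic group is strongly quasiconvex if and only if $H\cap P$ is strongly quasiconvex in $P$ for every conjugate $P$ of a peripheral subgroup.
\end{enumerate}
\end{thm}

We write $\Nb_\rho$ for closed neighbourhoods. For subgroups $H,P$ and $\rho\ge0$, there is $\rho'$ with
\begin{equation}\label{meet}
\Nb_\rho(H)\cap\Nb_\rho(P)\subset\Nb_{\rho'}(H\cap P);
\end{equation}
see \cite[Proposition 9.4]{Hr}.

Let $Q$ be a closed subset of a proper geodesic space. A \emph{$\rho$--excursion} is a path $p$ whose distance from $Q$ is at least $\rho$ everywhere and is exactly $\rho$ at the endpoints $p_\pm$. Its length is denoted by $|p|$.

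\begin{lem}\label{exc}
If $Q$ is strongly quasiconvex, then for every $\epsilon>0$ and all large $\rho$ there is $B$ such that every $\rho$--excursion satisfies
\begin{equation}\label{eq:exc}
d(p_-,p_+)\le\epsilon|p|+B.
\end{equation}
Conversely, if for every $\epsilon>0$ this holds for some $\rho$ and $B$, then $Q$ is strongly quasiconvex. In that case, a quasi-geodesic line which lies in some bounded neighbourhood of $Q$ lies in a neighbourhood depending only on its constants.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4]{ACGH}, if $Q$ is strongly quasiconvex, then the projection to $Q$ of the ball $B(x,d(x,Q))$ has diameter sublinear in $d(x,Q)$. Cut $p$ into pieces, each as long as the distance from its initial point to $Q$, except for a shorter last piece. Adding the projections gives \eqref{eq:exc}.

Conversely, we may assume that the subpaths of a quasi-geodesic satisfy $|p|\le\lambda d(p_-,p_+)+\lambda$. Taking $\epsilon=1/2\lambda$ in \eqref{eq:exc} bounds the length of its excursions. For a line in $\Nb_d(Q)$, a subpath outside $\Nb_\rho(Q)$ extends to an excursion by two paths of length at most $d$. So the line returns to $\Nb_\rho(Q)$ in both directions, and the same bound applies.
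\end{proof}

\subsection{Mapping tori and convex hulls}

Until Section~\ref{s:end}, $G=F\rtimes_\phi\Z$ with $F$ free of finite rank. The \emph{degree} of an element is its image in $\Z$. A \emph{sub-mapping torus} is a subgroup $N\rtimes\langle\sigma\rangle$, where $1\ne N\le F$ is finitely generated and $\sigma$ is an element of nonzero degree normalizing $N$. Such a group is finitely presented and one-ended. Every $\Z^2\le G$ is a sub-mapping torus. By M.~Hall's theorem, if $N\le F$ is finitely generated and $N\le\sigma N\sigma^{-1}$, then equality holds.

Let $f\colon R\to R$ represent $\phi$ on a finite graph with no vertex of valence one. Let $\X$ be the $1$--skeleton of the universal cover of the mapping torus. It consists of trees $T_n$, $n\in\Z$, called \emph{levels}, and of vertical edges joining each vertex $x\in T_n$ to $f(x)\in T_{n+1}$. Each $T_n$ has boundary $\partial F$. For a closed set $\Lambda\subset\partial F$ with at least two points, let $T_n(\Lambda)$ be its convex hull in $T_n$. We write $f_\#(\beta)$ for the tightened image of a segment $\beta$.

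The maps $T_n\to T_{n+1}$ are uniform quasi-isometries. Hence there is $\kappa$ for which the following hold, both for $f$ and for a homotopy inverse.
\begin{itemize}
\item[(H1)] If a line in $T_n$ contains $\beta$, then the line in $T_{n+1}$ with the same ends contains the \emph{trimmed image} of $\beta$, that is, $f_\#(\beta)$ with $\kappa$ edges removed from each end.
\item[(H2)] The nearest point projections to $T_n(\Lambda)$ and $T_{n+1}(\Lambda)$ commute with $f$ up to distance $\kappa$.
\item[(H3)] Two vertices of $T_n$ at distance $m$ in $\X$ are at distance at most $e^{\kappa m}$ in $T_n$.
\end{itemize}
By (H2), projecting in each level is a coarsely Lipschitz retraction of $\X$ onto $\bigcup_nT_n(\Lambda)$. This is Mitra's retraction \cite{Mi98}. In particular, sub-mapping tori are undistorted.

An \emph{arc} of a graph without leaves is a maximal open segment containing no vertex of valence at least three. Let $\Lambda$ be the limit set of a non-cyclic subgroup of $F$. Each arc $\alpha$ of $T_n(\Lambda)$ is finite, and it determines a partition $\Lambda=\Lambda^-\sqcup\Lambda^+$. The two components of its complement are $T_n(\Lambda^\pm)$. In particular:
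\begin{itemize}
\item[(H4)] A segment of $T_n(\Lambda)$ disjoint from $\alpha$ extends to a line whose ends lie on the same side of the partition. So its trimmed image is disjoint from any arc determining the same partition.
\end{itemize}

\subsection{Polynomially growing subgroups}

\begin{thm}[\cite{Lev,GL,Gh23,DL}]\label{relhyp}
There is a finite malnormal family of finitely generated subgroups $A_i\le F$ which carries every polynomially growing conjugacy class. The group $G$ is hyperbolic relative to sub-mapping tori $A_i\rtimes\Z$ with polynomially growing monodromy.
\end{thm}

A \emph{peripheral subtree} is a tree $T_n(\partial A)$ with $A$ conjugate to some $A_i$. By malnormality, distinct peripheral subtrees overlap in sets of uniformly bounded diameter.

\begin{lem}\label{attract}
Suppose that $\phi$ grows exponentially and that $\phi^{\pm1}$ are rotationless. A line which lies in no peripheral subtree is weakly attracted to an attracting lamination of $\phi$ under iteration of $\phi$, or to an attracting lamination of $\phi^{-1}$ under iteration of $\phi^{-1}$.
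\end{lem}

\begin{proof}
Theorems F and H of \cite{HM} associate to each dual lamination pair a system of finitely generated subgroups with two properties. The system carries exactly the conjugacy classes not attracted to the attracting lamination. It also carries every line attracted neither forward to the attracting lamination nor backward to the repelling one.

So a line attracted to no lamination has both ends in $\partial N$, where $N$ is an intersection of one subgroup from each system. No conjugacy class in $N$ is attracted to any lamination, so all of them grow polynomially. Thus $N$ has no loxodromic element for the structure in Theorem~\ref{relhyp}, and $N$ is conjugate into some $A_i$.
\end{proof}

\section{Strongly quasiconvex subgroups in the polynomial case}\label{s:poly}

Assume that $\phi$ grows polynomially. After passing to a power, $\phi$ is unipotent on $H_1(F)$. If $F\ne1$, the top edge of a representative as in \cite[Theorem 5.1.8]{BFH} gives a $\phi$--invariant one-edge free splitting of $F$. The group $G$ acts on its Bass--Serre tree $\T$. The stabilizer of an edge $e$ is generated by an element $\tau_e$ of degree one. A vertex group $G_v$ is free-by-cyclic, with fibre of smaller rank and unipotent polynomially growing monodromy.

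We let $G$ act geometrically on a corresponding tree of spaces $\bigcup X_v$. Adjacent vertex spaces meet in a separating line $\ell_e$ on which $\tau_e$ translates by one. We choose the metric so that the degree extends to a $1$--Lipschitz function which is isometric on each $\ell_e$. Then a path with both ends on $\ell_e$ is at least as long as the segment of $\ell_e$ joining them. In particular, each $X_v$ is convex.

\begin{lem}\label{lines}
For every $D$ there is $c\in(0,1]$ with the following property. If $\tau\ne\tau'$ have degree one and $d(x,\tau x),d(x',\tau'x')\le D$, then for all integers $k,k'$,
\[
d(x,x')+d(\tau^kx,\tau'^{k'}x')+1\ge c|k|.
\]
\end{lem}

\begin{proof}
The statement does not depend on the space on which $G$ acts geometrically, and it is vacuous if $F=1$. We use induction on the rank. Let $m$ be the left side and suppose that $|k|/m$ is large in terms of $D$. We show that $\tau=\tau'$.

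Up to moving $x$ and $x'$ a bounded distance, there are finitely many $G$--orbits of pairs $(\tau,x)$ and $(\tau',x')$. Comparing degrees gives $|k-k'|=O(m)$. Comparing displacements in $\T$ then shows that $\tau$ and $\tau'$ have the same translation length $a$.

If $a>0$, their axes share a segment of length $|k|a-O(m)>a+1$, along which they translate in the same direction. So $\tau^{-1}\tau'$ fixes an edge. It has degree zero, so it is trivial.

If $a=0$, we may assume that $\tau\in G_v$, $x\in X_v$, $\tau'\in G_{v'}$ and $x'\in X_{v'}$. Let $e_1,\dots,e_q$ be the path from $v$ to $v'$. The geodesics $[x,x']$ and $[\tau^kx,\tau'^{k'}x']$ cross each $\ell_{e_i}$ at points whose degrees differ by $k+O(m)$. The inductive hypothesis, applied in each vertex space along the path, gives $\tau=\tau_{e_1}=\dots=\tau_{e_q}=\tau'$.
\end{proof}

\begin{prop}\label{poly}
If $\phi$ grows polynomially, then every finitely generated fibre-free subgroup $H\le G$ is strongly quasiconvex.
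\end{prop}

\begin{proof}
The case $F=1$ is clear, and we use induction on the rank. Write $H_v,H_e$ for stabilizers in $H$. Edge groups are cyclic, so each $H_v$ is finitely generated. By induction, $H_v$ is strongly quasiconvex in $G_v$.

\emph{Step 1: a cocompact subtree.} Let $\T_0$ be the minimal $H$--subtree, or a fixed vertex. By the last statement of Lemma~\ref{exc}, each vertex $v$ meets finitely many $H_v$--orbits of edges with $H_e\ne1$.

No $h\in H-\{1\}$ fixes a path of three edges leaving $\T_0$. Otherwise some $g\in G$ sends one of these edges to another, respecting the direction of the path. Then $g$ is hyperbolic and commutes with $h$. So a power of $g$ lies in $H$, although its axis leaves $\T_0$.

Hence there is an $H$--cocompact subtree $\T_H$ containing every edge with $H_e\ne1$. For $e\subset\T_H$, let $Q_e=\ell_e$ if $H_e\ne1$, and let $Q_e$ be a point of $\ell_e$ otherwise. For $v\in\T_H$, choose a nonempty $H_v$--cocompact closed set $Q_v\subset X_v$ containing the adjacent $Q_e$. We make all choices equivariantly. It suffices to verify \eqref{eq:exc} for $Q=\bigcup Q_v$.

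Call two edges of $\T_H$ with trivial $H$--stabilizers \emph{parallel} if $\tau_e=\tau_{e'}$. If $e$ and $he$ are parallel, then $h$ commutes with $\tau_e$, so $h=1$ because $H$ is fibre-free. Thus a parallel class has at most $q_0$ edges, where $q_0$ is the number of $H$--orbits of edges of $\T_H$. It also follows that $d(Q_e,Q_{e'})$ is uniformly bounded for parallel edges.

\emph{Step 2: one vertex space.} Let $c$ be given by Lemma~\ref{lines} for $D=1$, and let $\epsilon\le c/8$. Choose $\rho$ and $B$ so that \eqref{eq:exc} holds for every $Q_v\subset X_v$. By \eqref{meet} and local finiteness, there is $\beta$ such that each line $\ell_e\subset X_v$ with $H_e=1$ meets $\Nb_\rho(Q_v)$ in a set of diameter at most $\beta$.

Let $p$ be a $\rho'$--excursion from $Q$, where $\rho'$ is much larger than all these constants. It crosses only lines with $H_e=1$. Let $e_1,\dots,e_q$ be the path in $\T_H$ between the projections of $p_\pm$. Let $x_i$ be the first point of $p$ on $\ell_{e_i}$, and let $p_0,\dots,p_q$ be the resulting subpaths. Put $y_i=Q_{e_i}$, $k_i=d(x_i,y_i)\ge\rho'$ and $d_i=d(y_i,y_{i+1})$.

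Let $0<i<q$, and let $v$ be the vertex between $e_i$ and $e_{i+1}$. Replace the parts of $p_i$ outside $X_v$ by segments of edge lines, and add the segments $[y_i,x_i]$ and $[x_{i+1},y_{i+1}]$. A replacement segment which meets $\Nb_\rho(Q_v)$ has length at least $\rho'-\rho$. So the new path meets $\Nb_\rho(Q_v)$ only within at most $2+|p_i|/(\rho'-\rho)$ subpaths of length at most $\beta$. Applying \eqref{eq:exc} between these subpaths gives
\begin{equation}\label{eq:one}
d_i\le2\epsilon(k_i+|p_i|+k_{i+1})+B_1,
\end{equation}
where $B_1$ is independent of $\rho'$.

\emph{Step 3: summation.} If $e_i$ and $e_{i+1}$ are not parallel, Lemma~\ref{lines} gives $c\max(k_i,k_{i+1})\le d_i+|p_i|+4$. Together with \eqref{eq:one}, this yields
\[
d_i\le(12\epsilon/c)|p_i|+B_2\qquad\text{and}\qquad|p_i|\ge c\rho'/4,
\]
with $B_2$ independent of $\rho'$. After increasing $B_2$, the first inequality also holds for parallel edges. Among any $q_0$ consecutive pairs, one is not parallel. Hence $q\le q_0(4|p|/c\rho'+2)$.

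Join $p_\pm$ to points $y_0,y_{q+1}$ of the first and last $Q_v$ by paths of length bounded in terms of $\rho'$. Step 2 applies to the two end pieces, with an additive constant depending on $\rho'$. Since $k_1\le d_0+|p_0|+O_{\rho'}(1)$, we get $d_0\le8\epsilon|p_0|+O_{\rho'}(1)$. The same bound holds for $d_q$, and also when $q=0$. For large $\rho'$, summing gives $d(p_-,p_+)\le(13\epsilon/c)|p|+O_{\rho'}(1)$. Lemma~\ref{exc} completes the proof.
\end{proof}

The next lemma holds for arbitrary $\phi$.

\begin{lem}\label{tits}
Every non-cyclic finitely generated subgroup $S\le G$ contains $\Z^2$ or a free group of rank two which is undistorted in $G$.
\end{lem}

\begin{proof}
Since $G$ is torsion-free, $S$ is not virtually cyclic, and we may pass to finite index subgroups. By Theorem~\ref{relhyp}, either $S$ contains an undistorted Schottky group or $S$ is parabolic. So we may assume that $\phi$ is unipotent and polynomially growing.

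If $S$ fixes a vertex of $\T$, use induction on the rank. If $S$ contains two independent hyperbolic elements, it contains a free group of rank two which is quasi-isometrically embedded in $\T$. Otherwise $S$ virtually fixes an end of $\T$. Commutators then fix edges and have degree zero, so they are trivial, and $S$ contains $\Z^2$.
\end{proof}

\section{Almost invariant sets of cosets}\label{s:cuts}

A finitely generated subgroup $S\le G$ acts on $H\bs G$ from the right, and the Schreier graph may be disconnected. We say that $S$ \emph{expands} $H\bs G$ if, for each $b$, the finite subsets with at most $b$ boundary edges have bounded size. This does not depend on the generating set. It passes to conjugates of $S$ and to larger subgroups.

\begin{lem}\label{howson}
Let $H\le G$ be finitely generated and let $P=N\rtimes\langle\sigma\rangle$ be a sub-mapping torus. Then every $H\cap gPg^{-1}$ is finitely generated, and $H\cap gNg^{-1}\ne1$ for only finitely many double cosets $HgP$.
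\end{lem}

\begin{proof}
By Hall's theorem, $N$ is a free factor of a finite index subgroup of $F$, and this subgroup is normalized by a power of $\sigma$. Pass to the resulting finite index subgroup of $G$, and replace $H$ by finitely many conjugates. We may then assume that $N$ is a free factor of $F$ and that $\sigma$ has degree one.

Let $K=H\cap F$. The nontrivial groups $K\cap gNg^{-1}$ form a free factor system of $K$. So the direct sum of their rational first homology groups, over all $K$--conjugacy classes, is a submodule of the Noetherian $\Q[H/K]$--module $H_1(K;\Q)$. This submodule has one nonzero summand for each double coset in question, so there are finitely many. Taking coinvariants also shows that $J=H\cap gPg^{-1}$ has finite first Betti number.

If $H\le F$, we are done. Otherwise $H$ is finitely presented \cite{FH99}, so it is an HNN extension whose base and edge groups are finitely generated subgroups of $K$ \cite{BS}. Two finitely generated subgroups of $F$ have finitely generated intersection, and they intersect nontrivially in finitely many double cosets. So $J$ acts on the Bass--Serre tree with finitely generated stabilizers, which are nontrivial for only finitely many orbits. Thus $J$ is the free product of a finitely generated group and a free group. The free group has finite rank because $b_1(J)<\infty$.
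\end{proof}

\begin{lem}\label{tracks}
Let $S$ be finitely presented and one-ended, and let $J\le S$ be finitely generated and fibre-free. Then $S$ expands $J\bs S$.
\end{lem}

\begin{proof}
Let $X$ be a finite simplicial $2$--complex with fundamental group $S$, and let $X_J$ be the cover corresponding to $J$. Let $C\subset X_J$ be a finite connected subcomplex whose fundamental group surjects onto $J$. Its preimage $\tilde C\subset\tilde X$ is connected.

Suppose that the lemma fails. Then $X_J$ has finite connected vertex sets $B_i$ with $|B_i|\to\infty$ and at most $b$ boundary edges. Joining the midpoints of these edges across triangles gives disjoint tracks \cite{Dun}. These tracks have finitely many \emph{types} as co-oriented graphs mapping to $X$.

Let $\gamma$ be such a track, disjoint from $C$. A lift $\tilde\gamma$ separates $\tilde X$; let $\tilde O$ be the side not containing $\tilde C$. All $J$--translates of $\tilde\gamma$ are at the same distance from $\tilde C$. Hence distinct $J$--translates of $\tilde O$ are not nested, and so they are disjoint. Thus $\gamma$ bounds a region $O(\gamma)=N_\gamma\bs\tilde O$ of $X_J$, where $N_\gamma\le J$ is the finitely generated image of $\pi_1\gamma$. We co-orient $\gamma$ towards $O(\gamma)$. If $\gamma'$ has the same type, then some $g\in S$ sends $\tilde O$ to $\tilde O'$ and conjugates $N_\gamma$ to $N_{\gamma'}$. In particular, $O(\gamma)\cong O(\gamma')$.

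If $B_i$ is far from $C$, then it lies in $O(\gamma)$ for one of its boundary tracks $\gamma$. Using the isomorphisms above and passing to a subsequence, we may therefore assume that all $B_i$ contain a common vertex. By K\"onig's lemma, we may also assume that there is an embedded ray whose first $i$ vertices lie in $B_i$.

Let $\gamma_i$ be the track through which the ray leaves $B_i$ for the last time. These tracks leave every compact set, and for large $i$ a tail of the ray lies in $O(\gamma_i)$. So there are disjoint tracks $\gamma_i,\gamma_j$ of the same type with $O(\gamma_j)\subsetneq O(\gamma_i)$. Choosing lifts, we obtain $g\in S$ with $g\tilde O\subsetneq\tilde O$ and $gN_{\gamma_i}g^{-1}\le N_{\gamma_i}$.

No positive power of $g$ lies in $J$, since $J$--translates of $\tilde O$ are not nested. As $J$ is fibre-free, $N_{\gamma_i}$ is finite. Then $\tilde\gamma_i$ is compact, and it separates its translates by positive powers of $g$ from its translates by negative powers. This contradicts one-endedness.
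\end{proof}

\begin{prop}\label{expand}
Let $H\le G$ be finitely generated and fibre-free. A finitely generated subgroup $S\le G$ expands $H\bs G$ in each of the following cases.
\begin{enumerate}
\item $S$ contains a sub-mapping torus.
\item $S$ contains a non-cyclic subgroup of a sub-mapping torus $P$ in which Theorem~\ref{main} holds.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $S=N\rtimes\langle\sigma\rangle$, and that $S\cong\Z^2$ if $N$ is cyclic. The $S$--orbit of $Hg$ is $J_g\bs S$, where $J_g=g^{-1}Hg\cap S$. By Lemmas~\ref{howson} and~\ref{tracks}, $S$ expands the union of the finitely many orbits with $J_g\cap N\ne1$.

The group $N$ acts freely on all other orbits. If $N$ is non-abelian, these orbits satisfy a uniform linear isoperimetric inequality. If $S\cong\Z^2$, then $J_g$ is fibre-free of infinite index in $S$, hence trivial. These orbits are then planes, in which the size of a set is at most the square of its boundary.

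(2) By (1) and Lemma~\ref{tits}, we may assume that $S$ is free of rank two and undistorted in $P$. By Lemma~\ref{howson}, $J_g=g^{-1}Hg\cap P$ is cyclic or trivial for all but finitely many $P$--orbits. Within those orbits, each component of the Schreier graph of $S$ has at most one cycle.

In each remaining $P$--orbit, $J_g$ is finitely generated and fibre-free, hence strongly quasiconvex in $P$. An immersed cycle in the Schreier graph lifts to a uniform quasi-geodesic line in a bounded neighbourhood of $J_g$. By Lemma~\ref{exc}, all these cycles lie in one finite set.

So a finite set $A\subset H\bs G$ spans at most $|A|+O(1)$ edges of a $4$--regular graph. It therefore has at least $2|A|-O(1)$ boundary edges.
\end{proof}

\section{Strongly quasiconvex subgroups in the exponential case}\label{s:exp}

In this section $\phi$ grows exponentially, and we assume that Theorem~\ref{main} holds for fibres of rank less than that of $F$. Let $H$ be finitely generated and fibre-free. We prove that $H$ is undistorted.

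Let $K=H\cap F$. If $K$ is cyclic or trivial, then $H$ is virtually abelian. It is then trivial, loxodromic or parabolic, and it is undistorted by Proposition~\ref{poly}. So we assume that $K$ is not cyclic. Let $\Lambda$ be its limit set, and put
\[
Z_n=T_n(\Lambda),\qquad Z=\bigsqcup_nZ_n,\qquad\Gamma=H\bs Z.
\]
The graph $\Gamma$ immerses in $R$. After passing to a power, we assume that $\phi^{\pm1}$ are rotationless and have completely split relative train track representatives \cite{FH11}. We take $f\colon R\to R$ to be the one for $\phi$.

\subsection{Almost invariant finite graphs}

A \emph{core graph} is a finite graph whose vertices all have valence at least two. An immersion of core graphs is \emph{$b$--close} if it matches arcs of the source homeomorphically and bijectively with arcs of the target, apart from at most $b$ arcs on each side. The following lemma uses only that $H$ is finitely generated.

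\begin{lem}\label{graphs}
There is $b$ such that every finite subgraph $\Theta\subset\Gamma$ lifts to an immersion $\Delta\to\Gamma$ with the following properties. The graph $\Delta$ is a core graph with no circle components. There are finitely many non-cyclic finitely generated groups $D_j\le K$ and levels $n_j$ such that the natural maps to $\Gamma$ from
\[
\Delta'=\bigsqcup_jD_j\bs T_{n_j}(\partial D_j)\qquad\text{and}\qquad\Delta''=\bigsqcup_jD_j\bs T_{n_j+1}(\partial D_j)
\]
factor through $b$--close immersions into $\Delta$. The first of these is an embedding.
\end{lem}

\begin{proof}
Choose marked graphs $R=R^0,R^1,\dots,R^k=R$ realizing $\phi$, such that in each consecutive pair one graph is obtained from the other by collapsing a non-loop edge. Let $X$ be the union of the mapping cylinders of these collapses, arranged in a circle. Then $\pi_1X=G$, and $\Gamma$ lies over $R^0$ in the cover $X_H$. Suppose that $H$ has $r$ generators. Below, $O(1)$ depends only on $X$ and $r$.

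\emph{Step 1: folding.} Enlarge $\Theta$ to a core graph with no circle components. Take a finite connected graph in $X_H$ containing $\Theta$ and $r$ based loops which generate $H$. Attach van Kampen diagrams to make these loops generate its fundamental group, and then fold, as in \cite[Lemma 4.1]{LW}. We obtain an immersion $Y\to X_H$ of a finite connected complex to which $\Theta$ lifts. Since $\pi_1Y$ has $r$ generators, $\chi(Y)\ge1-r$.

Let $Y_i$ be the preimage of $R^i$ in $Y$. Let $M_i$ be the preimage of the middle graph of the cylinder between $R^i$ and $R^{i+1}$. For a finite graph $B$, let $\xi(B)$ be minus the Euler characteristic of its core.

The graphs $Y_i$ and $M_i$ give $Y$ the structure of a connected graph of spaces, and some vertex space is not a tree. Every edge space adjacent to a tree vertex space is a tree. So there are at least as many tree components among the $M_i$ as among the $Y_i$. Therefore
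\begin{equation}\label{eq:euler}
\sum\xi(Y_i)-\sum\xi(M_i)\le-\chi(Y)\le r.
\end{equation}

Since $Y$ is immersed, $M_i$ embeds in the adjacent graph on the uncollapsed side. On the other side, after collapsing the lifts of the collapsed edge, it maps injectively on edges and at most two-to-one on vertices. Identifying two vertices of a core graph increases $\xi$ by one, and $\xi$ is monotone under inclusion. So the differences $\xi(Y_i)-\xi(M_i)$ and $\xi(Y_{i+1})-\xi(M_i)$ are nonnegative. By \eqref{eq:euler}, their sum over all $i$ is at most $2r$.

Let $\bar Y_i$ be the union of the components of the core of $Y_i$ which are not circles. A core subgraph of $\bar Y_i$ whose $\xi$ is smaller by $m$ omits at most $3m$ arcs. We conclude that, on either side, the core of $M_i$ has at most $2r$ identified pairs of vertices, and its image omits at most $6r$ arcs of $\bar Y_i$ or $\bar Y_{i+1}$. Put $\Delta=\bar Y_0=\bar Y_k$.

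\emph{Step 2: crossing the cylinders.} We choose sets $\mathcal B_i$ of $O(1)$ edges of $Y_i$ by downward induction, starting with $\mathcal B_k=\varnothing$. The set $\mathcal B_i$ contains an edge of each arc omitted by the core of $M_i$, and all edges at its identified vertices in $Y_i$. For each edge of $\mathcal B_{i+1}$ that comes from $M_i$, it also contains the corresponding edge of $Y_i$, or all edges at the corresponding vertex if that edge is collapsed.

Consider a core graph with no circle components which immerses in $\bar Y_i$ and avoids $\mathcal B_i$. It is carried by $M_i$, and the core graph of the same subgroups over $R^{i+1}$ immerses in $\bar Y_{i+1}$ and avoids $\mathcal B_{i+1}$.

Let $\Delta'$ be the union of the non-circle components of the core of $\Delta-\mathcal B_0$. We obtain immersions $B_i\to\bar Y_i$ with $B_0=\Delta'$, and we put $\Delta''=B_k$. All $B_i$ represent the same subgroups, so $\xi(Y_i)-\xi(B_i)=O(1)$.

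\emph{Step 3: closeness.} Let $\delta_i$ be the number of vertices of $B_i$ which share their image with another vertex. Then $\delta_0=0$. Suppose that $\delta_i=O(1)$. Then only $O(1)$ edges of $B_i$ are identified, so the image omits $O(1)$ arcs of $\bar Y_i$. It follows that $B_i\to\bar Y_i$ is $O(1)$--close, and that it is locally surjective at all but $O(1)$ vertices.

Two vertices of $B_{i+1}$ can have the same image in only three ways. They come from vertices of $B_i$ with the same image, or they lie over an identified pair of vertices of $M_i$, or they lie over the ends of a collapsed edge which does not lift to $B_i$ at one of them. Each case involves $O(1)$ vertices. Thus $\delta_{i+1}=O(1)$, and the lemma follows by induction.
\end{proof}

\subsection{Large arcs and persistent edges}

Fix an exponentially growing stratum $R_s-R_{s-1}$ of $f$. We call its edges, and their lifts, \emph{top edges}. A \emph{legal path} is an immersed path over $R_s$ whose turns between top edges are legal. By \cite{BH}, the image of a top edge is a legal path which begins and ends with top edges. The tightened image of a legal path is legal, and no top edge cancels. After passing to a further power, we assume that the image of each top edge contains at least two top edges.

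The \emph{successor} of an arc in a hull at level $n$ is the arc at level $n+1$ which determines the same partition, if there is one. Choose $W\ge4\kappa$ so large that, by (H1), every arc of length at least $W$ is a successor. An arc is \emph{large} if it contains a legal path with $W$ top edges.

If an arc contains a legal path with $w\ge W$ top edges, then every line crossing its partition contains the trimmed image of that path at the next level. So the successor exists and contains a legal path with at least $3w/2$ top edges. An arc is \emph{critical} if it is not large but its successor is large. Since arcs are finite, every large arc is an iterated successor of a critical arc.

A \emph{witness} for a top edge $e$ is a legal path having $W$ top edges on each side of $e$. An edge is \emph{persistent} in a graph if it has a witness there. For $B=\Delta$ or $\Gamma$, let $E(B)$ be the set of edges which are persistent in $B$ with its large arcs removed. An arc containing an edge of $E(B)$ has fewer than $2W$ top edges. Otherwise it would contain one half of the witness and would be large.

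\begin{lem}\label{loss}
Let $B$ be a finite graph immersed in $R$, and let $B_*$ be obtained from it by deleting $m$ unbranched open segments. Then only $O(m)$ edges of $B_*$ are persistent in $B$ but not in $B_*$.
\end{lem}

\begin{proof}
For an oriented top edge $e$ of $B_*$, let $d(e)\le\infty$ be the supremum of the number of top edges in a legal path in $B_*$ starting with $e$. Call $e$ \emph{descending} if $d(e)<\infty$ and $d(e)\le d(\bar e)$. If $e'$ is the next top edge after a descending edge $e$ on a legal path, then $d(e')\le d(e)-1$ and $d(\bar e')\ge d(\bar e)+1$. So $e'$ is descending.

Let $c$ be a component of the graph formed by the vertices of $B_*$ and its edges over $R_{s-1}$. Among the descending edges ending in $c$, choose $e_1$ with $d(\bar e_1)$ maximal. Suppose that another such edge $e$ ends at a different vertex of $c$. Then there is a legal path from $e$ through $c$ to $\bar e_1$. This gives $d(e)\ge1+d(\bar e_1)\ge1+d(\bar e)$, which is impossible for a descending edge. Hence at most $q$ descending edges end in $c$, where $q$ is the maximal valence of $R$.

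An edge which is persistent in $B$ but not in $B_*$ has a descending orientation $e$ with $d(e)\le W$. Followed in this direction, its witness passes through at most $W$ descending edges and then reaches an endpoint of a deleted segment. Tracing backwards from these $2m$ endpoints gives at most $2m(q+\dots+q^W)$ possibilities for $e$.
\end{proof}

\begin{prop}\label{finite}
The graph $\Gamma$ has finitely many critical arcs, and $E(\Gamma)$ is finite.
\end{prop}

\begin{proof}
\emph{Step 1: critical arcs.} Let $\Delta,\Delta',\Delta''$ be as in Lemma~\ref{graphs}. Taking successors is a bijection from the large and critical arcs of $\Delta'$ to the large arcs of $\Delta''$. By closeness, $\Delta''$ has at most $2b$ more large arcs than $\Delta'$. So $\Delta'$ has at most $2b$ critical arcs.

Given finitely many critical arcs of $\Gamma$, put them and their adjacent edges in $\Theta$. They are then arcs of $\Delta$, and all but $b$ of them are arcs of $\Delta'$. They are critical in $\Delta'$, since the successor in the smaller hull contains the successor in $Z$. Thus $\Gamma$ has at most $3b$ critical arcs.

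In the same way, any finite subset of $E(\Gamma)$ lifts to $E(\Delta)$ for a suitable $\Theta$. It remains to bound the image $A$ of $E(\Delta)$ in $\Gamma$ independently of $\Theta$.

\emph{Step 2: almost invariance.} From $\Delta$ minus its large arcs, delete the arcs not matched with arcs of $\Delta'$ and the critical arcs of $\Delta'$. These are at most $3b$ arcs, each containing fewer than $2W$ edges of $E(\Delta)$. By Lemma~\ref{loss}, all but $O(1)$ edges $e\in E(\Delta)$ have a witness in $\Delta'$ which avoids its large and critical arcs.

By (H4), the trimmed image of this witness avoids the large arcs of $\Delta''$. Its image in $\Delta$ then avoids the large arcs of $\Delta$, because an edge mapping into a large arc lies in a large arc. The trimmed image contains a witness for each top edge of $f(e)$. So for all but $O(1)$ edges of $A$, every top edge in the image of that edge belongs to $A$.

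Let $A_a$ be the set of edges of $A$ over a top edge $a$ of $R$. The lifts of $a$ to $\X$ form one free $G$--orbit. Each occurrence of a top edge $a'$ in $f(a)$ gives a $G$--equivariant bijection from the lifts of $a$ to the lifts of $a'$. Modulo $H$, it sends all but $O(1)$ elements of $A_a$ into $A_{a'}$. The stratum is irreducible, so the numbers $|A_a|$ differ by $O(1)$. Hence each of these bijections matches $A_a$ with $A_{a'}$ up to $O(1)$ elements.

Let $\mathcal T$ be the graph whose vertices are the top edges of $\X$, with $e$ joined to each top edge of $f(e)$. The group $G$ permutes its components transitively. Let $S$ be the stabilizer of a component; it is finitely generated. Fix a lift of $a$ in this component, and use it to regard $A_a$ as a subset of $H\bs G$. Each generator of $S$ acts as a fixed composition of the above bijections and their inverses. So $A_a$ has $O(1)$ boundary edges in the Schreier graph of $S$. It suffices to show that $S$ expands $H\bs G$.

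\emph{Step 3: the group $S$.} A \emph{junction} is a subpath $e\gamma e'$ of some $f^k_\#(e'')$, where $e,e',e''$ are top edges and $\gamma$ is a possibly trivial path over $R_{s-1}$. The edges $e$ and $e'$ lie in one component of $\mathcal T$. The \emph{image} of the junction consists of the last edge of $f(e)$, the path $f_\#(\gamma)$ and the first edge of $f(e')$. Every junction is an iterated image of one with $k=1$.

Suppose first that there are finitely many $G$--orbits of junctions. Form a graph on the top edges by joining the two ends of each junction. The map $f$ sends each component of this graph into a component. So there are a component $\mathcal J$ and an element $\sigma$ of degree $p>0$ with $f^p(\mathcal J)\subset\sigma\mathcal J$. This component is infinite, as it contains $\sigma^{-k}f_\#^{kp}(e)$ for each of its edges $e$. Its stabilizer $N\le F$ acts cocompactly on it, so $N$ is nontrivial and finitely generated. Also $N\le\sigma N\sigma^{-1}$, so equality holds. The sub-mapping torus $N\rtimes\langle\sigma\rangle$ stabilizes the component of $\mathcal T$ containing $\mathcal J$. Proposition~\ref{expand}(1) applies.

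Otherwise the iterated images of some junction $e\gamma e'$ lie in infinitely many orbits, and $\gamma$ is nontrivial. Replace the junction by a suitable iterated image. Then there are elements $\sigma,\sigma'$ of the same degree $p>0$ such that $\sigma e$ is the last edge of $f^p(e)$ and $\sigma'e'$ is the first edge of $f^p(e')$. Both elements stabilize the component of $\mathcal T$ containing $e$. They are distinct, since otherwise the junction would be periodic modulo $G$. So they generate a non-cyclic group.

Let $c$ be the component of the preimage of $R_{s-1}$ which contains $\gamma$, and let $N$ be its stabilizer in $F$. This is a proper free factor. Both $\sigma$ and $\sigma'$ send $c$ to the component containing $f^p(c)$. Hence $1\ne\sigma^{-1}\sigma'\in N$, and $N\le\sigma N\sigma^{-1}$, so again equality holds. Theorem~\ref{main} holds in $N\rtimes\langle\sigma\rangle$ by induction, and Proposition~\ref{expand}(2) applies.
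\end{proof}

\subsection{Funnels and undistortedness}

A \emph{funnel} is a sequence $\alpha_0,\alpha_1,\dots$ of arcs of $Z$ at consecutive levels, increasing or decreasing, which determine the same partition of $\Lambda$ and have exponentially growing lengths. We call $\alpha_0$ its \emph{waist} and $j$ the \emph{depth} of $\alpha_j$. By (H2), the endpoints of the $\alpha_j$ on a given side form a sequence with uniformly bounded steps in $\X$.

By Proposition~\ref{finite}, the large arcs for one stratum form finitely many $H$--orbits of funnels. We apply this to every exponentially growing stratum of the representatives of both $\phi$ and $\phi^{-1}$. The trees for $\phi^{-1}$ are equivariantly quasi-isometric to the $T_n$. So, after finitely many initial arcs are discarded, their funnels determine funnels of $Z$. By discarding repetitions and further initial arcs, we may assume that different funnels share no arc. From now on, ``funnel'' refers to this $H$--finite family.

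Let $Z^\circ$ be the complement in $Z$ of the arcs of all funnels. Its components are called \emph{clusters}. Fix a vertex $o\in Z_0$ of valence at least three. An arc of a funnel which has a point far from $Ho$ has large depth, and is therefore long.

\begin{lem}\label{periph}
For every $L_0$ there are $L$ and $\rho$ with the following property. If a segment of length $2L$ in $Z^\circ$ has its midpoint outside $\Nb_\rho(Ho)$, then its central subsegment of length $L_0$ lies in a peripheral subtree.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $\beta_i$ of length $2i$ whose midpoints $x_i$ satisfy $d(x_i,Ho)\to\infty$. After translating by $G$ and passing to a subsequence, they converge to a line $\ell$ which lies in no peripheral subtree. Generic leaves of attracting laminations are legal. So by Lemma~\ref{attract}, the realization of $\ell$ at some level contains a witness for one of our strata, of $\phi$ or of $\phi^{-1}$.

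By (H1), for large $i$ there is a witness $w_i$, at bounded distance from $x_i$, which lies in the realization of every line extending $\beta_i$. In particular, $w_i$ lies in the hull of $\Lambda$. The set $E(\Gamma)$ of that stratum is finite, so $w_i$ meets a large arc when $i$ is large. This arc is deep in its funnel, so the funnel has an arc at the level of $\beta_i$. Since $\beta_i$ avoids that arc, it extends to a line which does not cross the partition. The realization of this line cannot contain $w_i$, a contradiction.
\end{proof}

\begin{prop}\label{undist}
The subgroup $H$ is undistorted in $G$.
\end{prop}

\begin{proof}
A \emph{chain} is a finite sequence of vertices of $\X$ whose consecutive distances are bounded by a constant. All constants below are independent of $h\in H$. Projecting a geodesic to $Z$ gives a chain in $Z$ from $o$ to $ho$, of length $O(|h|_G)$. We modify it in three steps, each of which increases its length by a bounded factor. The final chain lies in a bounded neighbourhood of $Ho$, which proves that $|h|_H=O(|h|_G)$.

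\emph{Step 1: funnels.} Consider a maximal subchain, with $m$ terms, which lies in the arcs of one funnel. The term preceding it lies either at a level where the funnel has no arc, or in the hull of one side of the partition. In both cases the first term of the subchain is at bounded distance from an endpoint $x$ of its arc. Similarly, the last term is at bounded distance from an endpoint $y$ of its arc.

If $x$ and $y$ are on the same side, join them along that side in $O(m)$ steps. Otherwise the two endpoints of the arc at $x$ are at distance $O(m)$ in $\X$. By (H3) and exponential growth, the depth of this arc is $O(m)$. We then go along one side to the waist, jump across it, and return along the other side, in $O(m)$ steps. The chain now lies in $Z^\circ$. Let $D$ bound its steps.

\emph{Step 2: finite clusters.} A finite cluster $c$ is the hull of the endpoints of its adjacent funnel arcs, which we call its \emph{legs}. The far sides of the legs partition $\Lambda$. Call $c$ \emph{remote} if its distance from $Ho$ exceeds a constant which is large in terms of $D$.

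If $c$ is remote, the funnels of its legs have arcs at every level within $D$ of the level of $c$. At each such level they bound a finite tree $c'$, at bounded Hausdorff distance from $c$. This tree is a cluster. Indeed, a funnel with an arc inside $c'$ would be deep there, so it would also have an arc inside $c$. We call $c'$ a \emph{continuation} of $c$. Since the legs are long, every vertex of $Z^\circ$ within $D$ of $c$ lies in a continuation.

A \emph{tube} is a maximal sequence of remote clusters at consecutive levels, each continuing the previous one. Following a leg towards its waist shows that every tube has an end. The continuation beyond that end is a finite cluster which is not remote. There are finitely many $H$--orbits of such clusters, and hence finitely many $H$--orbits of tubes. So the non-remote finite clusters and the finite tubes all lie in a bounded neighbourhood of $Ho$.

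A subchain in an infinite tube is entered and left through the continuations at the $D$ levels beyond its only end. These form a finite set, so we may delete the subchain at the cost of a bounded jump. Now every term of the chain lies in a bounded neighbourhood of $Ho$ or in an infinite cluster.

\emph{Step 3: infinite clusters.} Choose $L_0$ larger than the overlap of any two peripheral subtrees by at least two, and take $L$ from Lemma~\ref{periph}. Choose $L_1$ much larger than $L$ and the step size, and then choose $\rho$ much larger than $L_1$ and all earlier constants.

Let $z$ be a term outside $\Nb_\rho(Ho)$. Its cluster contains a segment starting at $z$ with length comparable to $L_1$. By Lemma~\ref{periph}, this segment lies in a single peripheral subtree $T_n(\partial A)$, apart from its first and last $L$ edges. The subgroup $A$ does not depend on the segment. Indeed, two such segments either have a long common initial part, or the segment joining their far ends overlaps each of them in a long piece. In the second case we apply Lemma~\ref{periph} to the joining segment.

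Suppose that the next term $z'$ is also outside $\Nb_\rho(Ho)$. The funnel arcs near $z$ are deep, so by (H4) the trimmed image of our segment at the level of $z'$ lies in $Z^\circ$. It starts near $z'$, and it is in the cluster of $z'$ because nearby funnel arcs are long. By (H1), its middle part lies in the hull of $\partial A$. So $z$ and $z'$ determine the same $A$.

Thus each maximal subchain outside $\Nb_\rho(Ho)$ stays near $\bigcup_nT_n(\partial A)$ for one $A$. The corresponding peripheral subgroup $P$ acts cocompactly on this set. The subchain begins and ends near points $h_1o$ and $h_2o$ of $Ho$. By local finiteness, there are finitely many possibilities for $P'=h_1^{-1}Ph_1$. By \eqref{meet}, $h_1^{-1}h_2$ is at bounded distance from $H\cap P'$.

The group $H\cap P'$ is finitely generated by Lemma~\ref{howson}, and it is fibre-free in $P'$. By Proposition~\ref{poly} it is undistorted in $P'$, and hence in $G$. So we can replace the subchain by a chain in $Ho$ of comparable length.
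\end{proof}

\section{Strongly quasiconvex subgroups of virtually free-by-cyclic groups}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{tran}(1), and $(2)\Rightarrow(3)$ was shown in Section~\ref{s:pre}. To prove $(3)\Rightarrow(1)$, we may assume that $G$ is free-by-cyclic.

Suppose first that the fibre has finite rank, and use induction on this rank. If the monodromy grows polynomially, apply Proposition~\ref{poly}. Otherwise $H$ is undistorted by Proposition~\ref{undist}. Let $P$ be a conjugate of a peripheral subgroup in Theorem~\ref{relhyp}. By Lemma~\ref{howson} and Proposition~\ref{poly}, $H\cap P$ is strongly quasiconvex in $P$. So $H$ is strongly quasiconvex by Theorem~\ref{tran}(2).

Now let the fibre have infinite rank. If $G$ is free, there is nothing to prove. Otherwise, by \cite[Theorem 1.1]{Lin}, $G$ is hyperbolic relative to mapping tori of finite rank free groups, and every finitely generated subgroup is relatively quasiconvex. The peripheral subgroups have Euler characteristic zero, so they meet the fibre of $G$ in finitely generated groups \cite{FH99}. Thus the first case applies to them.

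The group $H$ is hyperbolic relative to its infinite peripheral intersections \cite[Theorem 9.1]{Hr}. These are therefore finitely generated \cite[Proposition 2.29]{Os}. By the first case, they are strongly quasiconvex, and hence undistorted, in the peripheral subgroups. A finitely generated relatively quasiconvex subgroup with undistorted peripheral intersections is undistorted \cite[Theorem 1.4]{Hr}. Theorem~\ref{tran}(2) completes the proof.
\end{proof}

Corollary~\ref{swarup} follows at once.

\begin{proof}[Proof of Theorem~\ref{tame}]
The group $G$ is cocompactly cubulated \cite{HW}, so it is virtually compact special \cite{Ag}. It has cohomological dimension two, and its $L^2$--Betti numbers vanish \cite{Lu}. Hence it is virtually free-by-cyclic \cite{KL2}, and Theorem~\ref{main} applies.

Let $H$ be finitely generated of infinite index. Suppose that $H$ contains a virtual semi-fibre $N$ with stable letter $g$. Each $\langle N,g^k\rangle$, $k>0$, has finite index in $G$, so no positive power of $g$ lies in $H$. Thus $H$ is not fibre-free and is not quasiconvex.

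Conversely, suppose that $H$ is not quasiconvex. Then there are an infinite finitely generated $N\le H$ and $g\in G$ such that $gNg^{-1}\le N$ and no positive power of $g$ lies in $H$. No positive power of $g$ lies in $\bigcup_kg^{-k}Ng^k$, so $S=\langle N,g\rangle$ is an ascending HNN extension of $N$. The group $N$ has a finite classifying space \cite{FH99}, and so $\chi(S)=0$. Mutanguha \cite{Mu21} proved that every non-cyclic finitely generated subgroup of $G$ with Euler characteristic zero has finite index. Hence $N$ is a virtual semi-fibre.
\end{proof}

The following example shows that a non-quasiconvex subgroup need not itself be a virtual semi-fibre.

\begin{exmp}\label{ex}
Let $\psi\colon F\to F$ be fully irreducible and not surjective. Then $G=\langle F,t\mid txt^{-1}=\psi(x)\rangle$ is hyperbolic \cite{Mu20}. The subgroup $B=\psi(F)$ is a semi-fibre of $G$, and it has infinite index in $F$. By Hall's theorem, $F$ contains a free product $B*B'$ with $B'\ne1$. Choose $w\in B'-\{1\}$ and put $h=wt$.

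The subgroups $B$ and $hFh^{-1}=wBw^{-1}$ generate their free product inside $F$. By induction, so do $B,hBh^{-1},\dots,h^kBh^{-k}$ for every $k$. Hence $H=\langle B,h\rangle$ is the free group $B*\langle h\rangle$, and it has infinite index in $G$. By Theorem~\ref{tame}, it is not quasiconvex.

Suppose that $H$ were commensurable with a virtual semi-fibre. Then a nonzero homomorphism $\theta\colon G_1\to\Z$, defined on a finite index subgroup of $G$, would vanish on $H\cap G_1$. For every $k$ with $t^k\in G_1$, it would vanish on $t^{-k}Bt^k\cap G_1$. These groups exhaust the elements of $G_1$ with $t$--exponent sum zero, so $\theta$ is a multiple of the exponent sum. But $\theta$ also vanishes on a power of $h$, so $\theta=0$. This is a contradiction.
\end{exmp}

\end{document}
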